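\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\sCM}{\underline{\mathrm{CM}}_0^{\Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\per}{per}
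\DeclareMathOperator{\add}{add}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Standard tilting objects of hypersurface singularities]
{A short proof of the structure theorem for standard tilting objects of hypersurface singularities of dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=k[x,y]/(f)$ be a positively graded hypersurface with non-negative $a$-invariant. Iyama and Liu showed that the endomorphism algebra $\Ga$ of the standard tilting object of $\sCM R$ has self-injective dimension at most $2$, and they presented $\Ga$ by a quiver with relations. We give a short proof of their theorem, over any field and for any positive grading. The bound follows from Serre duality and $2$-periodicity, without resolving any $\Ga$-module. The presentation follows from a single rewriting rule for paths, without computing the radical of $\Ga$. The proof also yields explicit generators of the ideal of relations.
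\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tilting objects turn questions on graded Cohen--Macaulay modules over a Gorenstein ring into questions on finite-dimensional algebras, cf.~\cite{IT,Yam,HIMO,IKU}. For a connected graded commutative Gorenstein ring $R$ of dimension one with non-negative $a$-invariant, Buchweitz--Iyama--Yamaura \cite{BIY} built such an object $V$ in the stable category $\sCM R$ from truncated shifts of $R$. It is called the \emph{standard tilting object}. Its endomorphism algebra is especially well behaved for the following rings.

\begin{assumption}\label{ass}
The ring $R$ is $k[x,y]/(f)$, where $k$ is any field, the degrees $m=\deg x$ and $n=\deg y$ are positive, and $f\neq0$ is homogeneous with $a:=\deg f-m-n\geq 0$.
\end{assumption}

The purpose of this article is to give a short proof of the main theorem of Iyama--Liu \cite{IL}, which is Theorem~A (in detail, Theorem~4.4) of their paper.

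\begin{thmx}[see Theorem~\ref{thm:main} for details]\label{thm:A}
Let $R$ satisfy Assumption~\ref{ass} and let $\Ga$ be the endomorphism algebra of $V$ in $\sCM R$.
\begin{itemize}
\item[a)] $\Ga$ is a finite-dimensional Iwanaga--Gorenstein algebra of self-injective dimension at most $2$. Its global dimension is at most $2$ if $R$ is reduced, and infinite otherwise.
\item[b)] $\Ga$ is isomorphic to the algebra $kQ/I_{r,s}$ of Definitions~\ref{def:quiver} and~\ref{def:relations}.
\end{itemize}
\end{thmx}

For $m=n=1$, part~a) and, when $f$ splits into linear factors, a presentation of $\Ga$ go back to Theorem~2.1 of \cite{BIY}. The proof of the general case in \cite{IL} begins with a case-by-case description of the morphisms, the radical and the square of the radical between the summands of $V$ (Lemmas~5.3--5.5 there). Part~a) is then obtained by resolving simple modules with a Koszul complex and filtering each indecomposable injective module. Part~b) is obtained by reading off the quiver from the radical and inspecting the images of the arrows. We replace these steps by two observations.

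For a), Serre duality and the periodicity of matrix factorizations give
\[
\Ext^p_\Ga(D\Ga,\Ga)\simeq\Ext_R^{p-2}(V,V(m+n))_0\qquad\text{for }p>2 .
\]
The right-hand side only depends on the truncation $V(m+n)_{\geq0}$. This truncation lies in $\add V$, so the group vanishes. The argument treats left and right modules at once and does not involve the factors of $f$. It shows that the bound $2$ is the period of the hypersurface.

For b), on each branch of the curve $f=0$ one of the two variables is invertible. One rule removes the other variable from any path entering that branch. This proves surjectivity and determines the kernel in the same step. It also shows that the ideal $I_{r,s}$, which is defined in \cite{IL} through a localization, is generated by the explicit relations (R1)--(R4) below.

Apart from textbook facts, we use the tilting theorem of \cite{BIY}, Auslander--Reiten duality and Eisenbud's periodicity. All three are also inputs of \cite{IL}, and no result of \cite{IL} is used. The quiver and its map to $\Ga$ are those of Iyama--Liu, and our rewriting rule extends relations found in \cite{BIY,IL} to all branches. The link between Serre functors and Gorenstein algebras goes back to Happel \cite{Hap}, see also Section~3 of \cite{IL}. Serre duality is applied to standard tilting objects in \cite{IKU}, and Hanihara--Iyama \cite{HI} combine it with periodicity to realize singularity categories of hypersurfaces as cluster categories. We have not seen this combination used to prove a). The separate result of \cite{IL} on negative $a$-invariants (Theorem~C there) is not discussed here.

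Section~\ref{s:prelim} states the results that we quote, and Section~\ref{s:serre} recalls how a Serre functor measures self-injective dimension. The precise form of the theorem is given in Section~\ref{s:results} and proved in Section~\ref{s:proof}.

\begin{notation}
We work with right modules and put $D=\Hom_k(-,k)$. Morphisms and paths are composed from right to left. For a graded module $X$ we put $X(l)_i=X_{l+i}$ and $X_{\geq0}=\bigoplus_{i\geq0}X_i$. The set $\{1,\dots,a\}$ is written $[1,a]$.
\end{notation}

\section{Preliminaries}\label{s:prelim}

Let $R$ satisfy Assumption~\ref{ass}. It is Gorenstein of dimension one with $a$-invariant $a$. Let $\ct=\sCM R$ be the stable category of graded maximal Cohen--Macaulay $R$-modules which are free at all non-maximal primes. It is triangulated with suspension $\Si$, and
\[
\ct(X,\Si^pY)=\Ext^p_R(X,Y)_0\qquad\text{for }p>0 .
\]
An object $T$ is \emph{tilting} if it generates $\ct$ as a thick subcategory and $\ct(T,\Si^pT)=0$ for $p\neq0$. There is then a triangle equivalence $\ct\simeq\per\End_\ct(T)$ sending $T$ to the free module of rank one \cite{Kel}.

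Let $K$ be the localization of $R$ at its homogeneous non-zero-divisors, and put $V^i=R(i)_{\geq0}$ for $i\geq1$. The next theorem holds for all the rings considered at the beginning of the introduction.

\begin{theorem}[Section~1.2 and Theorem~1.4 of \cite{BIY}]\label{thm:BIY}
Let $\ell>0$ satisfy $K(\ell)\simeq K$.
\begin{itemize}
\item[a)] We have $R_{>a}=K_{>a}$, and $\bigoplus_{i=1}^{a+\ell}V^i$ is a tilting object of $\ct$.
\item[b)] For $1\leq i,i'\leq a+\ell$, multiplication identifies $\ct(V^i,V^{i'})$ with $R_{i'-i}$ if $i'\leq a$, and with $K_{i'-i}$ if $i'>a$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:duality}
Let $X$ and $Y$ be objects of $\ct$.
\begin{itemize}
\item[a)] \textup{(Auslander--Reiten duality, see \cite{IT} or Proposition~4.6 of \cite{BIY})} The shift $(a)$ is a Serre functor of $\ct$, that is, $\ct(Y,X(a))\simeq D\ct(X,Y)$ naturally in $X$ and $Y$.
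\item[b)] \textup{(Eisenbud \cite{Eis})} We have $\Si^2X\simeq X(\deg f)$.
\end{itemize}
\end{theorem}

To see b), reduce a free resolution $0\to F_1\to F_0\to X\to0$ over $k[x,y]$ modulo $f$. This gives an exact sequence $0\to X(-\deg f)\to F_1/fF_1\to F_0/fF_0\to X\to0$.

\section{Self-injective dimension and Serre functors}\label{s:serre}

The following lemma is well known, cf.~\cite{Hap}.

\begin{lemma}\label{lem:serre}
Let $\Ga$ be a finite-dimensional algebra such that $\per\Ga$ has a Serre functor $\Se$, and let $d\geq0$. If $\Hom(\Se\Ga,\Si^p\Ga)=0$ for all $p>d$, then $\Ga$ has injective dimension at most $d$ on both sides.
\end{lemma}

\begin{proof}
Serre duality gives $H^p(\Se\Ga)\simeq D\Hom(\Ga,\Si^{-p}\Ga)$, so $\Se\Ga\simeq D\Ga$. Thus $D\Ga$ has finite projective dimension. Since $\Se$ is a triangle autoequivalence, $D\Ga$ generates $\per\Ga$, so $\Ga$ has finite injective dimension. A finite projective dimension is detected by $\Ext^*_\Ga(-,\Ga)$, and a finite injective dimension by $\Ext^*_\Ga(D\Ga,-)$. As $\Ext^p_\Ga(D\Ga,\Ga)=0$ for $p>d$, both dimensions are at most $d$. The projective dimension of $D\Ga$ is the injective dimension of $\Ga$ as a left module.
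\end{proof}

\section{The results for hypersurface singularities}\label{s:results}

By Theorem~\ref{thm:BIY}~b), multiplying both weights by an integer $\delta>0$ replaces the endomorphism algebra by a product of $\delta$ copies of itself. As in \cite{IL}, we therefore take $m$ and $n$ coprime. Fix integers $r,s$ with $rm+sn=1$. The monomials $w=x^ry^s$ and $t=x^ny^{-m}$ have degrees $1$ and $0$, and
\begin{equation}\label{eq:wt}
x=w^mt^s,\qquad y=w^nt^{-r}.
\end{equation}

Let $f=x^{n_x}y^{n_y}\prod_{j=1}^qf_j^{n_j}$ be the factorization of $f$ into powers of pairwise non-associate irreducibles, up to a scalar. We call $x,y,1,\dots,q$ the \emph{branches}, leaving out $x$ if $n_x=0$ and $y$ if $n_y=0$. The ring $K$ is the product, over the branches $c$, of the graded localizations $K^c$ of $R$ at its minimal primes:
\[
K^x=k[x,y^{\pm1}]/(x^{n_x}),\quad K^y=k[x^{\pm1},y]/(y^{n_y}),\quad K^j=k[x^{\pm1},y^{\pm1}]/(f_j^{n_j}).
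\]
Each $f_j$ is a power of $y$ times $g_j(t)$ for an irreducible polynomial $g_j$ with $g_j(0)\neq0$. Hence \eqref{eq:wt} gives
\begin{equation}\label{eq:Kj}
K^j=K^j_0[w^{\pm1}],\qquad K^j_0=k[t]/(g_j(t)^{n_j}).
\end{equation}

Whenever a branch $c$ is under consideration, we put
\[
(u,v)=\begin{cases}(y,x)&\text{if }c=x,\\ (x,y)&\text{otherwise,}\end{cases}\qquad d=\deg u .
\]
Thus \emph{$u$ is a unit of $K^c$}. For $0\leq i<d$, we define $i^+$ and $h_i$ by
\[
i+\deg v=i^++h_id,\qquad 0\leq i^+<d .
\]

\subsection{The structure theorem}

\begin{definition}\label{def:quiver}
The vertices of $Q$ are the elements of $[1,a]$, the pairs $(i,c)$ with $0\leq i<d$ for the branches $c\in\{x,y\}$, and the pairs $(0,j)$ for $1\leq j\leq q$. We write $Q^c$ for the full subquiver on the pairs with second entry $c$. The arrows are listed below, each with a monomial called its \emph{value}. An arrow is present whenever both of its ends are vertices.
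\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
\text{arrow}&\text{value}&\text{range}\\ \hline
x\colon i\to i+m&x&i\in[1,a]\\
y\colon i\to i+n&y&i\in[1,a]\\
a_{i,c}\colon a+1+i-d\to(i,c)&u&c\in\{x,y\},\ 0\leq i<d\\
b_c=b_{i,c}\colon(i,c)\to(i^+,c)&vu^{-h_i}&c\in\{x,y\},\ 0\leq i<d\\
a_{i,j}\colon a+1+i-m\to(0,j)&w^{m-i}&1\leq j\leq q,\ 0\leq i<m\\
b_j\colon(0,j)\to(0,j)&t&1\leq j\leq q
\end{array}
\]
The value of a path is the product of the values of its arrows.
\end{definition}

\begin{definition}\label{def:relations}
Let $J$ be the ideal of $kQ$ generated by
\begin{itemize}
\item[(R1)] $xy-yx$,
\item[(R2)] $b_c^{n_c}$ for $c\in\{x,y\}$, and $g_j(b_j)^{n_j}$ for $1\leq j\leq q$,
\item[(R3)] $a_{i^+,c}\,v-b_{i,c}\,a_{i,c}\,u^{h_i}$ for $c\in\{x,y\}$,
\item[(R4)] $a_{i^+,j}\,y-b_j^{-r-sh_i}\,a_{i,j}\,x^{h_i}$ for $1\leq j\leq q$.
\end{itemize}
Here $b_j^{-1}$ stands for a polynomial in $b_j$ which inverts $b_j$ modulo $g_j(b_j)^{n_j}$. Both terms of (R3), and both terms of (R4), start at $a+1+i-(h_i+1)d$. The relation is imposed whenever this number is positive.

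The ideal of Iyama--Liu is defined as follows. Put $N^j=k[b_j]/(g_j(b_j)^{n_j})$ and let $F^j_{xy}$ be the free $N^j[x^{\pm1},y^{\pm1}]$-module on the arrows $a_{i,j}$. Let $G^j$ be the submodule generated by
\[
(b_j-t)\,a_{m-1,j}\qquad\text{and the elements}\qquad a_{i,j}-w\,a_{i+1,j}
\]
for which both arrows exist. (For $a=0$ both modules are zero.) A path from $[1,a]$ to $(0,j)$ has the form $b_j^\alpha a_{i,j}\mu$ with $\mu$ a word in $x$ and $y$, so it has a class in $F^j_{xy}$. Let $I^j_{r,s}$ be the space of linear combinations of such paths whose class lies in $G^j$. Then $I_{r,s}$ is the ideal generated by (R1), (R2), (R3) and all the $I^j_{r,s}$.
\end{definition}

\begin{remark}
Definition~4.3 of \cite{IL} obtains $I^j_{r,s}$ by intersecting $G^j$ with the polynomial part of $F^j_{xy}$, viewing the result inside a quiver with additional vertices $i\leq0$, and discarding the components which start at these vertices. This gives the same space, because $G^j$ is homogeneous for the grading by starting vertex. That definition also keeps the vertices of $Q^x$ when $n_x=0$, but they are then killed by (R2); likewise for $y$.
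\end{remark}

To each vertex $z$ we attach an integer $|z|$ and a graded module $V_z$:
\[
|i|=i,\quad V_i=V^i;\qquad\qquad |(i,c)|=a+1+i,\quad V_{(i,c)}=K^c(a+1+i)_{\geq0}.
\]
The \emph{standard tilting object} is $V=\bigoplus_zV_z$, and we put $\Ga=\End_\ct(V)$. Indeed, Theorem~\ref{thm:BIY} applies with $\ell=mn$, since each $K^c$ has the unit $u^{\deg v}$ of that degree. For $i>a$ it gives $V^i=\bigoplus_cK^c(i)_{\geq0}$. Multiplication by a power of $u$, or of $w$ if $c=j$, identifies each of these summands with some $V_z$. Therefore
\begin{equation}\label{eq:add}
\add V=\add\textstyle\bigoplus_{i=1}^{a+\ell}V^i=\add\{V^i\mid i\geq1\},
\end{equation}
and $V$ is tilting. Let $e_z\in\Ga$ be the idempotent of $V_z$. Multiplying Theorem~\ref{thm:BIY}~b) by the idempotents of $K=\prod_cK^c$, we get
\begin{equation}\label{eq:blocks}
e_{z'}\Ga e_z=\begin{cases}
R_{|z'|-|z|}&\text{if }z,z'\in[1,a],\\
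K^c_{|z'|-|z|}&\text{if }z'\in Q^c\text{ and }z\in[1,a]\cup Q^c,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
The value of an arrow $z\to z'$ has degree $|z'|-|z|$. Sending each path to its value thus defines a morphism of algebras $\phi\colon kQ\to\Ga$.

\begin{theorem}\label{thm:main}
With the above notation, the following hold.
\begin{itemize}
\item[a)] $\Ga$ is finite-dimensional and has injective dimension at most $2$ on both sides. Its global dimension is at most $2$ if $R$ is reduced, and infinite otherwise.
\item[b)] The morphism $\phi$ is surjective with kernel $J=I_{r,s}$. Hence $\Ga\simeq kQ/I_{r,s}$, and there is a triangle equivalence $\sCM R\simeq\per kQ/I_{r,s}$.
\end{itemize}
\end{theorem}

\subsection{An example of Theorem~\ref{thm:main}}

\begin{example}
We revisit Example~4.11 of \cite{IL}. Let $R=\Q[x,y]/(x^6+y^4)$ with $(m,n)=(2,3)$, and take $(r,s)=(-1,1)$. Then $a=7$, and there is a single branch, with $g_1(t)=t^2+1$. The arrows entering it are $a_0\colon6\to(0,1)$ and $a_1\colon7\to(0,1)$. We have $(0^+,h_0)=(1,1)$, $(1^+,h_1)=(0,2)$ and $b^{-1}=-b$. So $I_{r,s}$ is generated by
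\[
xy-yx,\qquad b^2+e_{(0,1)},\qquad a_1y-a_0x,\qquad a_0y+ba_1x^2 .
\]
The last relation starts at the vertex $3$. It appears to be missing from the list of generators displayed in that example, which does not affect the theorem of \cite{IL}.
\end{example}

\section{Proof of the results}\label{s:proof}

\subsection{The diagonal blocks}

The morphism $\phi$ kills (R1)--(R4). This is clear for (R1) and (R2). Both terms of (R3) have value $uv$. By \eqref{eq:wt}, both terms of (R4) have value $w^{m+n-i^+}t^{-r}$, since $n-i^+=h_im-i$. So $\phi$ induces a morphism $\bar\phi\colon\Ga'\to\Ga$, where $\Ga'=kQ/J$.

\begin{lemma}\label{lem:diagonal}
If $z$ and $z'$ both lie in $[1,a]$, or both lie in the same $Q^c$, then $\bar\phi\colon e_{z'}\Ga'e_z\to e_{z'}\Ga e_z$ is bijective.
\end{lemma}

\begin{proof}
In each case, a spanning family of the source is mapped to a basis of the target. In $[1,a]$, the paths $z\to z'$ modulo (R1) are the monomials of degree $z'-z$. They form a basis of $R_{z'-z}$ because $z'-z<\deg f$.

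For $c\in\{x,y\}$, the paths from $(i,c)$ to $(i',c)$ which survive (R2) are the $b_c^\alpha$ with $0\leq\alpha<n_c$ and $\alpha\deg v\equiv i'-i\pmod d$. Their values are the monomials $v^\alpha u^\beta$ of degree $i'-i$ with $0\leq\alpha<n_c$ and $\beta\in\Z$. These form a basis of $K^c_{i'-i}$.

For $c=j$, use the paths $b_j^\alpha$ with $0\leq\alpha<n_j\deg g_j$, and \eqref{eq:Kj}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}~a)}

By \eqref{eq:blocks}, $\Ga$ is finite-dimensional. The module $V$ has a free resolution $P$ generated in non-negative degrees, so $\Hom_R(P,Y)_0=\Hom_R(P,Y_{\geq0})_0$ for every graded module $Y$. Together with Theorem~\ref{thm:duality}~b) and $\deg f-a=m+n$, this gives, for $p>2$,
\begin{align*}
\ct(V(a),\Si^pV)&\simeq\ct(V,\Si^{p-2}V(m+n))\\
&=\Ext_R^{p-2}(V,V(m+n))_0=\Ext_R^{p-2}(V,V(m+n)_{\geq0})_0 .
\end{align*}
Since $V^i(m+n)_{\geq0}=V^{i+m+n}$, the module $V(m+n)_{\geq0}$ lies in $\add V$ by \eqref{eq:add}. As $V$ is tilting, the last group is zero. Now $(a)$ is a Serre functor of $\ct\simeq\per\Ga$, so Lemma~\ref{lem:serre} shows that $\Ga$ has injective dimension at most $2$ on both sides.

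A finite global dimension equals the self-injective dimension. It remains to see that the global dimension is finite precisely when $R$ is reduced. This is already part~(e) of Theorem~1.4 of \cite{BIY}, and we recall the reason. By \eqref{eq:blocks} and Lemma~\ref{lem:diagonal}, the algebra $\Ga$ is block triangular, with $a$ diagonal blocks equal to $k$ and one block $\La^c=kQ^c/\text{(R2)}$ for each branch. A block triangular finite-dimensional algebra has finite global dimension if and only if all of its diagonal blocks do (Section~III.2 of \cite{ARS}). Each $\La^c$ is a self-injective Nakayama algebra of Loewy length $n_c$, so its global dimension is finite if and only if $n_c=1$. This holds for all $c$ if and only if $R$ is reduced.\qed

\subsection{Proof of Theorem~\ref{thm:main}~b)}

We first show that $\bar\phi$ is bijective. In the third case of \eqref{eq:blocks}, there is no path from $z$ to $z'$. In view of Lemma~\ref{lem:diagonal}, it remains to consider $e_{z'}\Ga'e_i$ for $i\in[1,a]$ and $z'\in Q^c$.

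Exactly one arrow into $Q^c$ starts at each vertex of $[1,a]$ greater than $a-d$, and none starts elsewhere. Hence exactly one path $\pi$ starting at $i$ has the form $a_{l,c}u^h$. Let $z$ be its end, and consider the commutative square
\[
\begin{tikzcd}[column sep=large]
e_{z'}\Ga'e_z\arrow{r}{\cdot\,\pi}\arrow[swap]{d}{\bar\phi}&e_{z'}\Ga'e_i\arrow{d}{\bar\phi}\\
K^c_{|z'|-|z|}\arrow{r}{\cdot\,\phi(\pi)}&K^c_{|z'|-i}\mathrlap{\;.}
\end{tikzcd}
\]
The left map is bijective by Lemma~\ref{lem:diagonal}. The bottom map is bijective because the value of $\pi$ is a unit of $K^c$.

The top map is surjective. Indeed, a path from $i$ to $z'$ has the form $\lambda a_{l,c}\mu$, where $\lambda$ is a path in $Q^c$ and $\mu$ is a word in $u$ and $v$. We use induction on the number of letters $v$ in $\mu$. If there is none, then $a_{l,c}\mu=\pi$. Otherwise (R1) lets us assume $\mu=v\mu'$. Since $l'\mapsto l'^+$ permutes $\{0,\dots,d-1\}$, the path $a_{l,c}v$ is the first term of a relation (R3) or (R4). This relation replaces it by a linear combination of paths $\lambda'a_{l',c}u^{h'}$ with $\lambda'$ in $Q^c$, and one letter $v$ disappears.

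It follows that all four maps in the square are bijective. Thus $\phi$ is surjective with kernel $J$.

Finally, we compare $J$ with $I_{r,s}$. There is nothing to do if $a=0$, so let $a\geq1$. Make $K^j$ an $N^j[x^{\pm1},y^{\pm1}]$-module by letting $b_j$ act as $t$, and define a linear map
\[
\theta\colon F^j_{xy}\longrightarrow K^j,\qquad a_{i,j}\longmapsto w^{m-i}.
\]
It kills $G^j$ and sends the class of each path to its value. The quotient $F^j_{xy}/G^j$ is generated by $a_{m-1,j}$ and annihilated by $b_j-t$. So it is a cyclic module over
\[
N^j[x^{\pm1},y^{\pm1}]/(b_j-t)=K^j .
\]
As $\theta$ sends its generator to the unit $w$, we have $\ker\theta=G^j$. Paths to $(0,j)$ with different starting vertices have values of different degrees. Hence $I^j_{r,s}$ consists of exactly those linear combinations of paths from $[1,a]$ to $(0,j)$ which $\phi$ kills. In particular, $I^j_{r,s}$ contains the relations (R4) for $j$ and is contained in $\ker\phi=J$. Therefore $I_{r,s}=J$. The triangle equivalence follows because $V$ is tilting.\qed

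\end{document}
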